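\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\title[Singularities of optimal sets]{Rectifiability and generic absence of singularities\\ for the optimal sets of integral shape functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
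We study the open sets $\Om\subset D\subset\R^d$ that minimize $\int_\Om(-gu_\Om+\lambda Q)\,dx$, where $u_\Om\in H^1_0(\Om)$ solves $-\Delta u_\Om=f$. A theorem of Buttazzo, Maiale, Mazzoleni, Tortone and Velichkov, together with the recent determination of the critical dimension of the one-phase problem, bounds the Hausdorff dimension of the singular set by $d-7$. We improve this in two ways. For every optimal set, and under weaker assumptions on the data, the singular set is $(d-7)$-rectifiable with locally finite upper Minkowski content; an example shows that the exponent is sharp. For almost every $\lambda$, the optimal set is unique, its free boundary has no singular points if $d\le8$, and its singular set has dimension strictly less than $d-8$ if $d\ge9$. The proofs rest on two exact properties of the problem: the geometric mean of the state and the adjoint state minimizes a one-phase functional, and the optimal sets are nested in $\lambda$.
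\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $D\subset\R^d$, $d\ge2$, be a bounded open set. To an open set $A\subset D$ we associate the state $u_A$ and the adjoint state $v_A$, defined by
$$-\Delta u_A=f,\quad-\Delta v_A=g\quad\text{in }A,\qquad u_A,v_A\in H^1_0(A).$$
We are interested in the singularities of the solutions to
\begin{equation}\label{P}
\min\big\{\F_\lambda(A):A\subset D\text{ open}\big\},\qquad\F_\lambda(A):=\int_A\big(-gu_A+\lambda Q\big)\,dx,
\end{equation}
where $\lambda>0$ is the price of the material. We always assume that:
\begin{enumerate}
\item[(a)] $f,g\in C(D)\cap L^\infty(D)$;
\item[(b)] $0\le C_1g\le f\le C_2g$ for some constants $C_1,C_2>0$;
\item[(c)] $Q$ is locally H\"older continuous in $D$, and $0<c_Q\le Q\le C_Q$.
\end{enumerate}
Optimal sets exist by \cite{BMV}, and their states are locally Lipschitz in $D$ by \cite{B}. An optimal set $\Om$ differs from $\{u_\Om>0\}$ by a set of zero capacity, and we identify the two. We denote by $\Reg(\partial\Om)$ the set of points of $\partial\Om\cap D$ near which $\Om$ is the supergraph of a $C^1$ function, and by $\Sing(\partial\Om)$ the rest of $\partial\Om\cap D$.

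The model for \eqref{P} is the one-phase functional of Alt and Caffarelli \cite{AC},
$$\G(U,B):=\int_B\big(|\nabla U|^2+\ind_{\{U>0\}}\big)\,dx.$$

\begin{defi}
A \emph{singular cone} is a nonzero $1$-homogeneous global minimizer $U\ge0$ of $\G$ which is not of the form $(x\cdot\nu)_+$. We denote by $d^*$ the least dimension in which a singular cone exists.
\end{defi}

By \cite{JS} and \cite{DJ}, $5\le d^*\le7$, and the recent preprint \cite{O} shows that $d^*=7$. We use \cite{O} only to give $d^*$ its numerical value.

The regularity theory for \eqref{P} with non-proportional $f$ and $g$ is due to Buttazzo, Maiale, Mazzoleni, Tortone and Velichkov \cite[Theorem 1.2]{B}. For $f,g,Q\in C^2(D)$, they prove that $\Reg(\partial\Om)$ is $C^{1,\alpha}$ (and $C^\infty$ for smooth data) and that $\dim_{\HH}\Sing(\partial\Om)\le d-5$. In their proof the number $5$ is a lower bound for the critical dimension of stable cones. The argument of \cite{O} also covers stable cones (see \cite[Theorem 3]{FR}), so their bound is now $d-7$.

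Our first theorem gives the sharp size and the structure of the singular set of every optimal set. It needs no derivatives of the data.

\begin{theo}\label{t:all}
Assume {\rm(a)--(c)}, and let $\Om$ solve \eqref{P} for some $\lambda>0$. Then $\Reg(\partial\Om)$ is locally a $C^{1,\beta}$ graph for some $\beta>0$, and:
\begin{enumerate}
\item[\rm(i)] $\Sing(\partial\Om)$ is empty if $d<d^*$, and locally finite in $D$ if $d=d^*$;
\item[\rm(ii)] if $d>d^*$, then $\Sing(\partial\Om)$ is countably $(d-d^*)$-rectifiable, and for every compact $K\subset D$ there is $C$ such that
$$\big|\{x:\dist(x,K\cap\Sing(\partial\Om))<r\}\big|\le Cr^{d^*}\quad\text{for all }r\in(0,1).$$
In particular, $\HH^{d-d^*}(K\cap\Sing(\partial\Om))<\infty$.
\end{enumerate}
For every $d\ge d^*$ there are $D$, smooth $f,g,Q$ satisfying {\rm(a)--(c)}, and an optimal set $\Om$ with $\HH^{d-d^*}(\Sing(\partial\Om))>0$.
\end{theo}

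Our main theorem says that singular sets of this size occur only for exceptional prices. Its hypotheses are exactly those of \cite[Theorem 1.2]{B}.

\begin{theo}\label{t:gen}
Assume {\rm(a)--(c)} and $f,g,Q\in C^2(D)$. For all but countably many $\lambda>0$, problem \eqref{P} has a unique solution $\Om_\lambda$. Moreover, there is $\gamma=\gamma(d)\in(0,1)$ such that:
\begin{enumerate}
\item[\rm(i)] if $d=d^*$, then $\Sing(\partial\Om_\lambda)=\emptyset$ for all but countably many $\lambda$;
\item[\rm(ii)] if $d=d^*+1$, then $\Sing(\partial\Om_\lambda)=\emptyset$ for all $\lambda$ outside a set of Hausdorff dimension at most $1/(1+\gamma)$;
\item[\rm(iii)] if $d\ge d^*+2$, then $\dim_\HH\Sing(\partial\Om_\lambda)\le d-d^*-1-\gamma$ for almost every $\lambda$.
\end{enumerate}
In particular, since $d^*=7$: if $d\le8$ and $f,g,Q\in C^\infty(D)$, then for almost every $\lambda$ the whole free boundary $\partial\Om_\lambda\cap D$ is $C^\infty$.
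\end{theo}

\begin{remark}[On higher dimensions]
One would like the singular set to be generically empty in every dimension. We do not prove this. Already for $d=9$, our argument would need an exponent $\gamma>1$ in Proposition \ref{p:sep}. The range $d\le8$ is also the one reported in \cite{FR} for the functional $\G$ itself.
\end{remark}

\subsection{Reduction to a one-phase problem}
When $f$ and $g$ are not proportional, the optimality of $\Om$ can be tested only with other domains. For this reason the analysis in \cite{B} has no monotonicity formula for the states, and proceeds by second variations and three successive blow-ups. The following theorem provides a function that can be compared with arbitrary competitors. With $u=u_\Om$ and $v=v_\Om$, set
\begin{equation}\label{e:w}
w:=\sqrt{uv},\qquad\theta:=\tfrac12\log\frac uv,\qquad F:=\Big(w|\nabla\theta|^2+\tfrac12\big(e^{-\theta}f+e^\theta g\big)\Big)\ind_\Om.
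\end{equation}

\begin{theo}\label{t:red}
Assume {\rm(a)--(c)} and let $\Om$ solve \eqref{P}. Then $F\in L^1_{\rm loc}(D)\cap H^{-1}(D)$, and $w$ minimizes
$$\mathcal E(\phi):=\int_D\big(|\nabla\phi|^2-2F\phi+\lambda Q\ind_{\{\phi>0\}}\big)\,dx$$
among all nonnegative $\phi\in H^1_0(D)$.
\end{theo}

The source $F$ depends on $\Om$, but it turns out to be of lower order. Hence $w$ satisfies a Weiss formula, and every blow-up is a homogeneous minimizer of $\G$.

\subsection{Methods and earlier work}
The function $\sqrt{uv}$ appears in the viscosity argument of Maiale, Tortone and Velichkov \cite{MTV2}. A similar substitution is classical in the Donsker--Varadhan theory of principal eigenvalues. For minimizers of $\G$, rectifiability and Minkowski bounds were proved by Edelen and Engelstein \cite{EE} with the method of Naber and Valtorta \cite{NV}. Once the Weiss formula is available, we follow that method.

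For minimizers of $\G$ with a monotone family of boundary data, generic regularity up to dimension $d^*+1$, and improved dimension bounds beyond it, are due to Fern\'andez-Real and Yu \cite{FY1,FY2}. This is the closest precedent of Theorem \ref{t:gen}. The scheme of combining a superlinear separation estimate with a bound on the union of the singular sets comes from these papers and from \cite{FRS,CMS}. To apply it to \eqref{P} we need a comparison principle between optimal sets. We obtain one from a submodularity inequality, analogous to Choquet's strong subadditivity of capacity and used as in the prescribed mean curvature problem. We also have to linearize a system with boundary condition $|\nabla u||\nabla v|=\lambda Q$, which we do through a logarithmic energy estimate.

\subsection{Plan of the paper}
Section \ref{s:prel} lists known results. Theorem \ref{t:red} is proved in Section \ref{s:red} and applied to blow-ups in Section \ref{s:blow}. Theorem \ref{t:all} is proved in Section \ref{s:rect}, except for the example, which is in Appendix \ref{s:ex}. Sections \ref{s:order}--\ref{s:gen} prove Theorem \ref{t:gen}; they do not use Section \ref{s:rect}.

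\subsection{Notations}
We fix a compact set $K\subset D$ and a compact interval $I\subset(0,\infty)$. A \emph{center} is a triple $(\lambda,\Om,x)$, where $\lambda\in I$, $\Om$ solves \eqref{P}, and $x\in K\cap\partial\Om$. It is \emph{singular} if $x\in\Sing(\partial\Om)$. The constants $c,C,r_0$ may depend on the data, on $K$ and on $I$, but not on the center; $c_d$ and $C_d$ depend only on $d$. Since $K$ can be enlarged, estimates for centers also hold at boundary points near $K$. Sobolev functions are taken quasi-continuous, and q.e.\ means outside a set of zero capacity. We write $k:=d-d^*$ and $\Om_U:=\{U>0\}$.

\section{Known results on the states and on one-phase minimizers}\label{s:prel}

By (b) and the maximum principle, $C_1v\le u\le C_2v$. The results of \cite[Section 3]{B} use only (b) and the bounds on $f,g,Q$. They give, for every center and every $r\le r_0$,
\begin{gather}
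|\nabla u|+|\nabla v|\le C\ \text{ in }B_{r_0}(x),\qquad\sup_{B_r(y)}u\ge cr\ \text{ for }y\in\overline\Om\cap B_{r_0}(x),\label{e:lip}\\
|B_r(x)\setminus\Om|\ge cr^d,\qquad|\{0<u<tr\}\cap B_r(x)|\le Ctr^d\ \text{ for }t>0.\label{e:dens}
\end{gather}
By \eqref{e:lip} and the interior Harnack inequality, after decreasing $r_0$,
\begin{equation}\label{e:dist}
c\,\delta\le u,v\le C\delta\quad\text{in }B_{r_0}(x),\qquad\text{where }\delta:=\dist(\cdot,\R^d\setminus\Om).
\end{equation}

Let now $U$ be a global minimizer of $\G$ with $0\in\partial\Om_U$. We use the following facts.

\smallskip\noindent{\bf(M1)} (See \cite{AC,W,V}.) The estimates \eqref{e:lip}--\eqref{e:dist} hold for $U$ at all scales, with dimensional constants. We fix $c_0=c_0(d)>0$ such that $\sup_{B_1}U\ge3c_0$. We have $|\nabla U|\le1$, and $|\nabla U|=1$ on $\partial\Om_U$ in the viscosity sense. The regular part $\Gamma_U$ of $\partial\Om_U$ is smooth and dense in $\partial\Om_U$, and $U$ is smooth up to it. The singular part $\Sing U$ is empty if $d<d^*$, discrete if $d=d^*$, and has dimension at most $k$ otherwise. A function invariant along a subspace $V$ is a global minimizer if and only if its restriction to $V^\perp$ is one. Singular cones form a compact class, and convergence in this class is smooth near the regular points of the limit.

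\smallskip\noindent{\bf(M2)} (See \cite{ACS} and \cite[Section 2]{MTV1}.) The set $\Om_U$ is connected and satisfies the Harnack chain condition with dimensional constants. Thus, for every positive harmonic function $h$ in $\Om_U$,
\begin{equation}\label{e:chain}
\Big|\log\frac{h(y)}{h(z)}\Big|\le C_d\big(1+|\log U(y)|+|\log U(z)|\big)\quad\text{for }y,z\in\Om_U\cap\overline B_1.
\end{equation}

\section{Minimality of the geometric mean}\label{s:red}

\begin{proof}[Proof of Theorem \ref{t:red}]
Since $u$ and $v$ are comparable, $w\in H^1_0(\Om)$. Adding the equations for $u=we^\theta$ and $v=we^{-\theta}$, multiplied by $e^{-\theta}$ and $e^\theta$, gives $-\Delta w=F$ in $\Om$.

\smallskip\noindent{\bf Step 1. The boundary measures.}
For $t>0$, the function $z:=tu+t^{-1}v-2w$ is nonnegative and continuous in $D$, and it vanishes outside $\Om$. Given $0\le\zeta\in C_c^\infty(D)$, test the equation for $z$ with $\zeta\min\{(z/\eps-1)_+,1\}$, and drop the nonnegative term containing $|\nabla z|^2$. Note that $\nabla z$ and $\Delta z$ vanish a.e.\ on $\Om\cap\{z=0\}$. Letting $\eps\to0$, with monotone convergence for the term in $F$, we get
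$$\int\nabla z\cdot\nabla\zeta+2\int F\zeta\le\int_\Om(tf+t^{-1}g)\zeta.$$
As $F\ge0$, this shows that $F\in L^1_{\rm loc}(D)\cap H^{-1}(D)$. The same test, applied to $u$, $v$ and $w$, shows that
$$\mu_u:=\Delta u+f\ind_\Om,\qquad\mu_v:=\Delta v+g\ind_\Om,\qquad\mu_w:=\Delta w+F$$
are nonnegative measures in $H^{-1}(D)$. The previous inequality reads
\begin{equation}\label{e:amgm}
2\mu_w\le t\mu_u+t^{-1}\mu_v.
\end{equation}
Taking densities with respect to $\mu_u+\mu_v$, we see that \eqref{e:amgm} also holds when $t$ is a positive Borel function.

Since $\mathcal E(\phi)+\mathcal E(w)=\mathcal E(\min\{\phi,w\})+\mathcal E(\max\{\phi,w\})$, it is enough to consider competitors $\phi\le w$ and $\phi\ge w$.

\smallskip\noindent{\bf Step 2. Inwards minimality.}
Let $0\le\phi\le w$. By the equation for $w$,
$$\mathcal E(\phi)-\mathcal E(w)=\int|\nabla(w-\phi)|^2-\lambda\int_{\Om\setminus\{\phi>0\}}Q.$$
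Let $A$ be open with $\{\phi>0\}\subset A\subset\Om$, so that $\phi\in H^1_0(A)$. Let $h:=u-u_A$ and $\bar w$ be the harmonic replacements of $u$ and $w$ in $A$. By the maximum principle, $0\le ch\le\bar w\le Ch$. Hence the function $\bar w^2/h$, set to zero where $h=0$, belongs to $H^1_0(\Om)$. It equals $w^2/u=v$ q.e.\ outside $A$, so $v-\bar w^2/h\in H^1_0(A)$. We now use, in order, the optimality of $\Om$, the equations for $v$ and $h$, Picone's inequality, and the Dirichlet principle:
$$\lambda\int_{\Om\setminus A}Q\le\int gh=\int\nabla v\cdot\nabla h=\int\nabla\Big(\frac{\bar w^2}h\Big)\cdot\nabla h\le\int|\nabla\bar w|^2\le\int|\nabla(w-\phi)|^2.$$
Since $|A\setminus\{\phi>0\}|$ can be made arbitrarily small, $\mathcal E(\phi)\ge\mathcal E(w)$.

\smallskip\noindent{\bf Step 3. Outwards minimality.}
For $0\le\zeta\in H^1_0(D)$,
$$\mathcal E(w+\zeta)-\mathcal E(w)=\int|\nabla\zeta|^2-2\int\zeta\,d\mu_w+\lambda\int_{\{\zeta>0\}\setminus\Om}Q.$$
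Approximating $\Om\cup\{\zeta>0\}$ from outside, it suffices to show that
\begin{equation}\label{e:out}
2\int\zeta\,d\mu_w\le\int|\nabla\zeta|^2+\lambda\int_{A\setminus\Om}Q
\end{equation}
whenever $A$ is open, $\Om\subset A\subset D$, and $0\le\zeta\in H^1_0(A)$. By density we may take $\zeta\in C^\infty_c(A)$. Let $h:=u_A-u\ge0$. Since $h$ is harmonic in $\Om$, we have $\int\nabla v\cdot\nabla h=0$, and so
$$\int h\,d\mu_v=\int_\Om gh\le\int gh\le\lambda\int_{A\setminus\Om}Q.$$
Since $-\Delta h\ge\mu_u$ in $A$, Picone's inequality gives
$$\int\frac{\zeta^2}{h+\eps}\,d\mu_u\le\int\nabla h\cdot\nabla\Big(\frac{\zeta^2}{h+\eps}\Big)\le\int|\nabla\zeta|^2.$$
On $\{\zeta>0\}$, take $t=\zeta/(h+\eps)$ in \eqref{e:amgm}, multiply by $\zeta$ and integrate. This yields \eqref{e:out} up to the error $\eps\mu_v(\supp\zeta)$, which tends to zero.
\end{proof}

\section{Monotonicity formula and blow-up limits}\label{s:blow}

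\subsection{The ratio of the states}
We first show that $F$ is of lower order.

\begin{lemma}\label{l:bh}
The function $\theta$ extends continuously to $\partial\Om\cap D$. There is $\alpha\in(0,1/2)$ such that, for every center and every $r\le r_0$,
$$\sup_{\overline\Om\cap B_r(x)}|\theta-\theta(x)|\le Cr^\alpha\qquad\text{and}\qquad\int_{B_r(x)}F\le Cr^{d-1+2\alpha}.$$
\end{lemma}

\begin{proof}
Set $e(r):=\min_{t\in\R}r^{-1}\|u-tv\|_{L^\infty(B_r(x))}$. By \eqref{e:lip}, the optimal $t$ is bounded. We claim that there are $\rho\in(0,1/4)$ and $M$ such that
\begin{equation}\label{e:decay}
e(\rho r)\le\tfrac12e(r)+Mr\quad\text{for all centers and all }r\le1/M.
\end{equation}
Fix $\rho$, and suppose that \eqref{e:decay} fails with $M=j$ at some center and radius $r_j$, for every $j$. Since $e(\rho r)\le e(r)/\rho$, we have $r_j/e(r_j)\to0$.

Let $u_j,v_j$ be the corresponding rescalings $r_j^{-1}u(x+r_j\,\cdot)$ and $r_j^{-1}v(x+r_j\,\cdot)$. Along a subsequence, $v_j\to v_0$ locally uniformly. The limit $v_0$ is harmonic in $\Om_0:=\{v_0>0\}$ and inherits \eqref{e:lip}--\eqref{e:dist}. These are the hypotheses of the boundary Harnack principle of \cite[Theorems 1.2 and 1.3]{MTV1}. It states that, if $h$ is positive and harmonic in $\Om_0\cap B_{1/2}$ and vanishes continuously on $\partial\Om_0\cap B_{1/2}$, then $h/v_0$ is H\"older continuous near $0$. The exponent $\beta$, the neighborhood and the norm are controlled by $\sup h$ and the constants in \eqref{e:lip}--\eqref{e:dist}.

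With $t_j$ optimal, the functions $\phi_j:=(u_j-t_jv_j)/e(r_j)$ are bounded by $1$ in $B_1$. They vanish outside $\{v_j>0\}$, and in this set $\Delta\phi_j\to0$ uniformly. By the exterior density estimate they are locally equi-H\"older. A subsequence therefore converges locally uniformly to a function $\phi$, which is harmonic in $\Om_0\cap B_1$ and, by \eqref{e:dist}, vanishes outside $\Om_0$. Let $\bar\phi$ be the harmonic replacement of $|\phi|$ in $\Om_0\cap B_{1/2}$. Applying the boundary Harnack principle to $v_0+\bar\phi$ and $v_0+\bar\phi+\phi$, we find $t$ with $|\phi-tv_0|\le C\rho^{1+\beta}$ in $B_\rho$. Here $C$ does not depend on $\rho$ or on the sequence. Thus $e(\rho r_j)\le(C\rho^\beta+o(1))e(r_j)$, a contradiction if $\rho$ was chosen small.

Iterating \eqref{e:decay} gives $e(r)\le Cr^\alpha$. By non-degeneracy, the optimal constants converge as $r\to0$ to a number $t(x)\in[C_1,C_2]$, and
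$$|u-t(x)v|\le Cr^{1+\alpha}\ \text{ in }B_r(x),\qquad|t(x)-t(x')|\le C|x-x'|^\alpha.$$
Given $y\in\Om$, use this at a nearest boundary point $x'$. By \eqref{e:dist} and interior gradient estimates,
$$|u(y)/v(y)-t(x')|\le C\delta(y)^\alpha,\qquad|\nabla\theta(y)|\le C\delta(y)^{\alpha-1}.$$
This gives the bound on $\theta$, and also $F\le C\delta^{2\alpha-1}\le Cu^{2\alpha-1}$ in $\Om\cap B_{r_0}(x)$. The bound on $\int F$ now follows from \eqref{e:dens}.
\end{proof}

\subsection{The Weiss formula}
We may assume that $Q$ is $C^{0,\alpha}$ near $K$. Given a center, we set
\begin{equation}\label{e:resc}
u_{x,r}(y):=\frac{e^{-\theta(x)}u(x+ry)}{r\sqrt{\lambda Q(x)}},\qquad v_{x,r}(y):=\frac{e^{\theta(x)}v(x+ry)}{r\sqrt{\lambda Q(x)}},\qquad w_{x,r}:=\sqrt{u_{x,r}v_{x,r}}.
\end{equation}
Since $F(w-\phi)\le Fw$ for $\phi\ge0$, Theorem \ref{t:red} and Lemma \ref{l:bh} give
\begin{equation}\label{e:almost}
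\G(w_{x,r},B_1)\le\G(\phi,B_1)+Cr^\alpha\quad\text{whenever }0\le\phi\in w_{x,r}+H^1_0(B_1).
\end{equation}
Let $\mathcal W(\phi):=\G(\phi,B_1)-\int_{\partial B_1}\phi^2$, and let $\hat w_{x,r}$ be the $1$-homogeneous extension of $w_{x,r}|_{\partial B_1}$. Weiss's identity (\cite{W}, \cite[Chapter 9]{V}) states that, for a.e.\ $r$,
$$\frac{\partial}{\partial r}\mathcal W(w_{x,r})=\frac dr\big(\mathcal W(\hat w_{x,r})-\mathcal W(w_{x,r})\big)+\frac1r\int_{\partial B_1}|y\cdot\nabla w_{x,r}-w_{x,r}|^2.$$
By \eqref{e:almost}, for $C$ large the bounded continuous function $W(x,r):=\mathcal W(w_{x,r})+Cr^\alpha$ satisfies
\begin{equation}\label{e:weiss}
W(x,R)-W(x,r)\ge c\int_{B_R(x)\setminus B_r(x)}\frac{|(y-x)\cdot\nabla w-w|^2}{|y-x|^{d+2}}\,dy\qquad\text{for }0<r<R\le r_0.
\end{equation}

\subsection{Compactness}

\begin{prop}\label{p:comp}
Let $(\lambda_j,\Om_j,x_j)$ be centers, let $r_j\to0$, and let $u_j,v_j,w_j$ be the rescalings \eqref{e:resc}. Along a subsequence, the following holds.
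\begin{enumerate}
\item[\rm(i)] The functions $u_j,v_j,w_j$ converge, locally uniformly and in $H^1_{\rm loc}$, to the same global minimizer $U$ of $\G$. The positivity sets converge in $L^1_{\rm loc}$, and their boundaries converge locally in the Hausdorff sense.
\item[\rm(ii)] If $W(x_j,r_j/s)-W(x_j,sr_j)\to0$ for every $s\in(0,1)$, then $U$ is $1$-homogeneous.
\item[\rm(iii)] Near each point of $\Gamma_U$, and for large $j$, the sets $\{w_j>0\}$ are supergraphs of functions bounded in $C^{1,\beta}$, for some $\beta>0$. In particular, limits of singular points belong to $\Sing U$.
\item[\rm(iv)] If $f,g,Q\in C^2(D)$, then the graphs in {\rm(iii)} are bounded in $C^{2,\beta}$, and so are $u_j$ and $v_j$ up to the boundary. On these graphs $|\nabla u_j||\nabla v_j|=Q(x_j+r_j\,\cdot)/Q(x_j)$.
\end{enumerate}
\end{prop}

\begin{proof}
The convergence of $u_j$, of $v_j$ and of the sets follows from \eqref{e:lip}--\eqref{e:dist} and \cite[Lemmas 4.1 and 4.2]{B}. By Lemma \ref{l:bh}, $u_j/v_j\to1$ locally uniformly. So the two limits agree, and $w_j$ converges to the same function $U$ in the same sense. Let $\phi$ be a competitor for $U$ in $B_R$, and let $\chi\in C_c^\infty(B_{R+\eps};[0,1])$ equal $1$ on $B_R$. Test \eqref{e:almost}, at the scale $(R+\eps)r_j$, with $\chi\phi+(1-\chi)w_j$. Letting $j\to\infty$ and then $\eps\to0$ gives $\G(U,B_R)\le\G(\phi,B_R)$. This proves (i), and (ii) follows from \eqref{e:weiss}.

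Suppose that $\varphi$ is $C^2$ and that $\varphi_+$ touches the state $u$ of an optimal set, from above or from below, at $x\in\partial\Om\cap D$. Then $(\nabla\varphi(x)\cdot y)_+$ touches a blow-up $e^{\theta(x)}\sqrt{\lambda Q(x)}\,U$ from the same side. By (i) and (M1), $u$ is therefore a viscosity solution of
\begin{equation}\label{e:visc}
-\Delta u=f\ \text{ in }\Om,\qquad|\nabla u|=e^\theta\sqrt{\lambda Q}\ \text{ on }\partial\Om\cap D.
\end{equation}
De Silva's theorem \cite[Theorem 1.1]{DS} states that a sufficiently flat solution of such a problem has a $C^{1,\beta}$ free boundary, with a universal bound, provided that the right-hand side is small in $L^\infty$ and the boundary datum is close to $1$ in a H\"older norm. By (i) and Lemma \ref{l:bh}, it applies to $u_j$ in a small fixed ball around any point of $\Gamma_U$. This proves (iii).

Part (iv) is the first step of the bootstrap in \cite[Section 6.2]{B}, all of whose steps are quantitative. The higher order boundary Harnack inequality \cite{DSS} bounds $u_j/v_j$ in $C^{1,\beta}$. Hence the boundary datum in the rescaled problem \eqref{e:visc} is bounded in $C^{1,\beta}$. The hodograph transform \cite{KN} and Schauder estimates then give the $C^{2,\beta}$ bounds.
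\end{proof}

By (ii) and (iii), a point is regular exactly when it has a blow-up of the form $(x\cdot\nu)_+$. So our decomposition of the free boundary agrees with the one in \cite{B}.

\section{Rectifiability and Minkowski content of the singular set}\label{s:rect}

Fix $\lambda$ and $\Om$. By Proposition \ref{p:comp}, $\Reg(\partial\Om)$ is $C^{1,\beta}$, and every blow-up at a singular point is a singular cone. Hence there are no singular points if $d<d^*$. If $d=d^*$ and singular points $y_j\ne x$ converge to $x\in D$, then blowing up at the scales $|y_j-x|$ gives a cone with a singular ray, contrary to (M1). This proves Theorem \ref{t:all}\,(i).

In the rest of the section $k\ge1$ and $S:=K\cap\Sing(\partial\Om)$. For a finite measure $\nu$ on $S$ we set
$$\beta_\nu^2(x,r):=\inf_\Pi\,r^{-k-2}\int_{B_r(x)}\dist(y,\Pi)^2\,d\nu(y),$$
where $\Pi$ ranges over the affine $k$-planes.

\subsection{Approximation by planes}

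\begin{lemma}\label{l:beta}
If $r_0$ is small enough, then for all $x\in S$ and $5r\le r_0$,
$$\beta^2_\nu(x,r)\le Cr^{-k}\int_{B_r(x)}\big(W(y,5r)-W(y,r)\big)\,d\nu(y).$$
\end{lemma}

\begin{proof}
Let $\mathcal A:=B_{4r}(x)\setminus B_{3r}(x)$, and let $\pi_V$ denote the projection onto a subspace $V$. We claim that $\int_{\mathcal A}|\pi_V\nabla w|^2\ge cr^d$ whenever $\dim V=k+1$. If not, Proposition \ref{p:comp} gives a global minimizer $U$, singular at $0$, with $\pi_V\nabla U=0$ in $B_4\setminus B_3$ for some such $V$. This annulus meets $\Om_U$ by the maximum principle, and $\Om_U$ is connected. By unique continuation $U$ is invariant along $V$, and so it has no singular points by (M1). This proves the claim.

Let $\bar y$ be the barycenter of $\nu$ in $B_r(x)$. Let $\Lambda_1\ge\dots\ge\Lambda_d$ be the eigenvalues of $\int_{B_r(x)}(y-\bar y)\otimes(y-\bar y)\,d\nu$, and let $V$ be spanned by the first $k+1$ eigenvectors. The variance of a function is at most its mean square distance from any constant. Hence, for a.e.\ $\xi$,
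$$\Lambda_{k+1}|\pi_V\nabla w(\xi)|^2\le\int_{B_r(x)}|(y-\bar y)\cdot\nabla w(\xi)|^2d\nu\le\int_{B_r(x)}|(\xi-y)\cdot\nabla w(\xi)-w(\xi)|^2d\nu.$$
Integrate over $\xi\in\mathcal A$, and use the claim, \eqref{e:weiss}, and $\beta_\nu^2(x,r)\le d\,r^{-k-2}\Lambda_{k+1}$.
\end{proof}

We recall the discrete Reifenberg theorem \cite[Theorem 3.4]{NV}. There are dimensional constants $\delta_0,C_0>0$ with the following property. If $B_{s_i}(y_i)\subset B_{2t}(z)$ are disjoint balls, and if $\nu=\sum s_i^k\delta_{y_i}$ satisfies
\begin{equation}\label{e:nv}
\int_{B_r(\xi)}\int_0^r\beta_\nu^2(y,s)\,\frac{ds}s\,d\nu(y)\le\delta_0r^k\quad\text{for all }B_r(\xi)\subset B_{2t}(z),
\end{equation}
then $\nu(B_t(z))\le C_0t^k$.

\begin{lemma}[Packing]\label{l:pack}
There is $\eta_0>0$ with the following property. Let $B_{s_i}(y_i)$ be finitely many disjoint balls, with $y_i\in S\cap B_R(x)$ and $s_i\le R\le r_0/10$. If $W(y_i,10R)-W(y_i,s_i)\le\eta_0$ for all $i$, then $\sum s_i^k\le C_0R^k$.
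\end{lemma}

\begin{proof}
Let $\nu_t:=\sum_{s_i\le t}s_i^k\delta_{y_i}$. We prove that $\nu_t(B_t(z))\le C_0t^k$ for all $z$, by upward induction on $t=2^{-j}R$. This is trivial for small $t$. If it holds for all smaller dyadic radii, then a covering argument and the disjointness of the balls give
\begin{equation}\label{e:crude}
\nu_s(B_{2s}(\xi))\le C_ds^k\quad\text{for all }\xi\text{ and all }s\le2t.
\end{equation}
Let $\nu$ be the restriction of $\nu_t$ to $B_t(z)$. If $\beta_\nu(y_i,s)\ne0$, then $B_s(y_i)$ contains at least two of the points $y_l$, and so all those that it contains have $s_l\le s$. By Lemma \ref{l:beta}, Fubini's theorem and \eqref{e:crude}, the left-hand side of \eqref{e:nv} is at most
$$C\sum_{y_l\in B_{2r}(\xi),\ s_l\le r}s_l^k\int_{s_l}^r\big(W(y_l,5s)-W(y_l,s)\big)\frac{ds}s\le C\eta_0\,\nu_r(B_{2r}(\xi))\le C\eta_0r^k.$$
For small $\eta_0$, the discrete Reifenberg theorem closes the induction.
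\end{proof}

\begin{lemma}[Dichotomy]\label{l:dich}
For every $\tau>0$ there is $0<\eta<\min\{\eta_0,1/10\}$ with the following property. Let $y\in S$, $r\le\eta r_0$ and $E\in\R$. Let $G\subset S\cap B_{5r}(y)$ be such that $E-\eta\le W(z,\eta r)\le W(z,r/\eta)\le E$ for all $z\in G$. Then either $G$ lies within distance $\tau r$ of an affine $(k-1)$-plane, or $W(y,r/20)\ge E-\eta_0$.
\end{lemma}

\begin{proof}
Otherwise, take counterexamples with $\eta\to0$ and $E\to E_\infty$, and rescale them at $(y,r)$. The limit $U$ is singular at $0$. It is homogeneous about $k+1$ affinely independent points, with Weiss energy $E_\infty$ at each of them. Hence $U$ is invariant along the $k$-plane $\Pi$ through these points, and homogeneous about each point of $\Pi$. By (M1), $\Sing U\subset\Pi$, so $0\in\Pi$. Thus $W(y,r/20)\to E_\infty$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:all}\,(ii)}
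Let $\tau$ be a small dimensional constant, fixed below, and let $\eta$ be given by Lemma \ref{l:dich}. Consider radii $0<\rho\le R\le\eta r_0$ and $\rho$-separated sets $X\subset S$, contained in a ball of radius $R$, such that $W(\cdot,R/\eta)\le E$ on $X$. Let $\mathcal N(E)$ be the supremum of $(\rho/R)^k\#X$ over all these choices. We claim that
\begin{equation}\label{e:rec}
\mathcal N(E)\le C\big(1+\mathcal N(E-\eta)\big).
\end{equation}

Fix $\rho$, $R$ and $X$. The sets $G_r:=\{z\in X:W(z,\eta r)\ge E-\eta\}$ increase with $r$. Let $r(y)$ be the least $r\in[\rho,R]$ such that $\dist(y,G_r)\le r$, and let $r(y):=R$ if there is none. The function $r(\cdot)$ is $1$-Lipschitz. By Vitali's lemma, there are points $y_i\in X$, with $r_i:=r(y_i)$, such that the balls $B_{r_i/20}(y_i)$ are disjoint and the balls $B_{r_i/4}(y_i)$ cover $X$. For every $i$,
$$\rho^k\,\#\big(X\cap B_{r_i/4}(y_i)\big)\le C\big(1+\mathcal N(E-\eta)\big)r_i^k.$$
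Indeed, this is clear if $\eta^2r_i/2<\rho$. Otherwise every $y\in X\cap B_{r_i/4}(y_i)$ has $r(y)>r_i/2\ge\rho$, hence $W(y,\eta r_i/2)<E-\eta$, and we cover the ball by boundedly many balls of radius $\eta^2r_i/2$. So \eqref{e:rec} follows if $\sum r_i^k\le CR^k$.

At most $C_d$ indices have $r_i=R$. The indices with $W(y_i,r_i/20)\ge E-\eta_0$ are controlled by Lemma \ref{l:pack}. Let $J$ be the set of the remaining ones. For $i\in J$ there is $z_i\in G_{r_i}$ with $|z_i-y_i|\le r_i$, and by Lemma \ref{l:dich} the set $G_{r_i}\cap B_{5r_i}(y_i)$ is covered by $C_d\tau^{1-k}$ balls of radius $\tau r_i$. Define the finite number
$$\Sigma:=\sup_{\xi\in\R^d,\ s\le R}\ s^{-k}\sum\big\{r_i^k:\ i\in J,\ r_i\le s,\ z_i\in B_s(\xi)\big\}.$$
Given $\xi$ and $s$, select disjoint balls $B_{r_i}(z_i)$ among those in this sum, greedily by decreasing radius. By Lemma \ref{l:pack}, the selected indices satisfy $\sum r_i^k\le C_0s^k$. Every index $l$ in the sum can be attached to a selected $i$ with $r_l\le r_i$ and $|z_l-z_i|\le2r_i$. Since the balls $B_{r_l/20}(y_l)$ are disjoint, at most $C(\tau)$ of the indices attached to $i$ have $r_l>\tau r_i$. The others have $z_l\in G_{r_i}\cap B_{5r_i}(y_i)$, so they contribute at most $C_d\tau^{1-k}\Sigma(\tau r_i)^k$. Therefore
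$$\Sigma\le C_0\big(C(\tau)+C_d\tau\Sigma\big).$$
Choosing $\tau$ with $C_0C_d\tau\le1/2$ bounds $\Sigma$, and proves \eqref{e:rec}.

Since $W$ is bounded, $\mathcal N(E)=0$ for very negative $E$, and finitely many applications of \eqref{e:rec} give $\mathcal N(\sup W)<\infty$. This is the Minkowski bound. It also shows that the restriction $\nu$ of $\HH^k$ to $S$ satisfies $\nu(B_r)\le Cr^k$ for all balls. By Lemma \ref{l:beta} and Fubini's theorem,
$$\int\int_0^{r_0/5}\beta_\nu^2(x,r)\,\frac{dr}r\,d\nu(x)\le C\nu(S)<\infty.$$
A set of finite $\HH^k$ measure on which the inner integral is finite a.e.\ is $k$-rectifiable, by the theorem of Azzam and Tolsa \cite{AT}. \qed

\section{Ordering and generic uniqueness of the optimal sets}\label{s:order}

\begin{lemma}\label{l:sub}
For all open $A,B\subset D$, we have $u_{A\cup B}+u_{A\cap B}\ge u_A+u_B$.
\end{lemma}

\begin{proof}
The function $z:=u_{A\cup B}+u_{A\cap B}-u_A-u_B$ is harmonic in $A\cap B$. Since $f\ge0$, we have $z=u_{A\cup B}-u_B\ge0$ q.e.\ outside $A$, and likewise $z\ge0$ q.e.\ outside $B$. Thus $z_-\in H^1_0(A\cap B)$, and so $z_-=0$.
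\end{proof}

\begin{prop}\label{p:order}
Let $\Om$ and $\tilde\Om$ be optimal for $\lambda$ and $\tilde\lambda$, where $\tilde\lambda<\lambda$. Then $\Om\subset\tilde\Om$. Moreover, the optimal set is unique for all but countably many $\lambda$.
\end{prop}

\begin{proof}
Add the inequalities $\F_\lambda(\Om)\le\F_\lambda(\Om\cap\tilde\Om)$ and $\F_{\tilde\lambda}(\tilde\Om)\le\F_{\tilde\lambda}(\Om\cup\tilde\Om)$. We get
$$\int g\big(u_{\Om\cup\tilde\Om}+u_{\Om\cap\tilde\Om}-u_\Om-u_{\tilde\Om}\big)+(\lambda-\tilde\lambda)\int_{\Om\setminus\tilde\Om}Q\le0.$$
By Lemma \ref{l:sub}, $|\Om\setminus\tilde\Om|=0$. The density estimate in \eqref{e:dens} then gives $\Om\subset\tilde\Om$. If $\Om\ne\Om'$ are both optimal for $\lambda$, the same density estimate shows that the open interval $(|\Om\cap\Om'|,|\Om\cup\Om'|)$ is nonempty. By the first part, intervals obtained in this way for different values of $\lambda$ are disjoint.
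\end{proof}

\section{Superlinear separation of the singular points}\label{s:sep}

From now on $d\ge d^*$ and $f,g,Q\in C^2(D)$.

\subsection{Supersolutions of the linearized problem}
Let $U$ be a singular cone. On $\Gamma_U$, let $N=\nabla U$ be the inner normal, and let $H:=-\partial_N|\nabla U|$, so that $D^2U\,N=-HN$. The function $|\nabla U|^2\le1$ is subharmonic in the connected set $\Om_U$. It is not constant, because $D^2U\not\equiv0$. Hence $H>0$ by Hopf's lemma, and the compactness in (M1) gives
\begin{equation}\label{e:H}
\int_{\Gamma_U\cap B_1}H\ge c_d.
\end{equation}
We write $Z_s:=\overline B_s\cap\{U\ge c_0s\}$, and note that $Z_s=sZ_1$.

\begin{lemma}\label{l:lin}
There is $L=L(d)>2$ with the following property. Let $U$ be a singular cone, let $a,b$ be positive harmonic functions in $\Om_U$, and let $\ell:=\frac12\log(ab)$. Suppose that, for every $\zeta\in C^\infty_c(\R^d\setminus\Sing U)$, we have $\zeta\nabla\ell\in L^2(\Om_U)$ and
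\begin{equation}\label{e:log}
\int_{\Om_U}\big(\zeta^2|\nabla\ell|^2-\nabla(\zeta^2)\cdot\nabla\ell\big)+\int_{\Gamma_U}H\zeta^2\le0.
\end{equation}
Then $\min_{Z_{1/L}}\ell\ge\max_{Z_1}\ell+1$.
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(\R^d)$. Since $\HH^{d-2}(\Sing U)=0$, there are smooth functions $0\le\chi_i\le1$ that vanish near $\Sing U\cap\supp\zeta$, tend to $1$ at all other points, and satisfy $\|\nabla\chi_i\|_{L^2}\to0$. By \eqref{e:log} and $H\ge0$, we have $\|\zeta\chi_i\nabla\ell\|_{L^2}\le2\|\nabla(\zeta\chi_i)\|_{L^2}$. Passing to the limit, we find that $\zeta\nabla\ell\in L^2(\Om_U)$ and that \eqref{e:log} holds for $\zeta$.

Now take radial functions with $\zeta^2\to\ind_{B_s}$. By \eqref{e:H} and homogeneity, for a.e.\ $s$,
$$\int_{\Om_U\cap\partial B_s}\partial_r\ell\le-\int_{\Gamma_U\cap B_s}H\le-c_ds^{d-2}.$$
Let $\bar\ell(s)$ be the mean of $\ell$ on $\Om_U\cap\partial B_s$. By the estimates in (M1) and homogeneity, the mean of $|\log U|$ on $\Om_U\cap\partial B_1$ is at most $C_d$. So \eqref{e:chain}, applied to $a(s\,\cdot)$ and $b(s\,\cdot)$, shows that $\bar\ell(s)$ is finite and that $|\ell-\bar\ell(s)|\le C_d$ on $Z_s$. The last display gives $s\bar\ell'(s)\le-c_d$. It is then enough to take $c_d\log L\ge2C_d+1$.
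\end{proof}

\subsection{Blow-ups of two optimal sets}
We call a center \emph{$\eps$-conical at the scale $r$} if it is singular, $r\le\eps r_0$, and
$$W(x,r/\eps)-W(x,0^+)\le\eps.$$
This property passes to smaller scales. For every $\eps>0$, every singular center has it at some scale.

\begin{lemma}\label{l:pair}
Let the centers $(\lambda_j,\Om_j,x_j)$ and $(\tilde\lambda_j,\tilde\Om_j,\tilde x_j)$ be $\eps_j$-conical at the scale $r_j\ge|x_j-\tilde x_j|$, where $\eps_j\to0$, $\tilde\lambda_j\le\lambda_j$ and $\Om_j\subset\tilde\Om_j$. Let $u_j,v_j$ be the rescalings \eqref{e:resc} for the first center. Let $\tilde u_j,\tilde v_j$ be the states of $\tilde\Om_j$, rescaled about the same point $x_j$ and with the same factors. Then, along a subsequence, these four functions converge to the same singular cone $U$. Moreover, $(\tilde x_j-x_j)/r_j\to e$, where $\partial_eU\equiv0$.
\end{lemma}

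\begin{proof}
By Proposition \ref{p:comp}, there are singular cones $U$ and $\tilde U$ such that
$$u_j,v_j\to U,\qquad\tilde u_j\to c_1\tilde U(\cdot-e),\qquad\tilde v_j\to c_2\tilde U(\cdot-e),$$
with $c_1,c_2>0$ and $c_1c_2=\lim\tilde\lambda_j/\lambda_j\le1$. The states increase with the domain, so $U\le c_i\tilde U(\cdot-e)$. By homogeneity, $U\le c_i\tilde U(\cdot-te)$ for every $t\ge0$.

Take $t=0$. The function $\tilde U$ is the first Dirichlet eigenfunction of the connected set $\Om_{\tilde U}\cap\partial B_1$, with eigenvalue $d-1$. The function $U$ vanishes outside this set and has the same Rayleigh quotient. So $U$ is a multiple of $\tilde U$, and $U=\tilde U$ by the free boundary condition. It follows that $c_i\ge1$, and hence $c_1=c_2=1$.

Letting $t$ vary, we get $\varphi:=-\partial_eU\ge0$. This function is harmonic in $\Om_U$ and satisfies $\partial_N\varphi=-H\varphi$ on $\Gamma_U$. If $\varphi\not\equiv0$, then $\varphi>0$ on $\Om_U\cup\Gamma_U$ by Hopf's lemma, and $\ell=\log\varphi$ satisfies \eqref{e:log} with equality. Since $\varphi$ is $0$-homogeneous, this contradicts Lemma \ref{l:lin}.
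\end{proof}

Let $(\lambda,\Om,x)$ and $(\tilde\lambda,\tilde\Om,\tilde x)$ be centers with $\tilde\lambda<\lambda$, and let $u,v$ and $\tilde u,\tilde v$ be their states. By Proposition \ref{p:order}, $\tilde u-u$ and $\tilde v-v$ are nonnegative and harmonic in $\Om$. We measure the gap between the two sets at the scale $r$ by
$$m(r):=\min\Big\{\sqrt{(\tilde u-u)(\tilde v-v)}\,(x+ry):\ |y|\le1,\ w_{x,r}(y)\ge2c_0\Big\}.$$
If $r_0$ is small, the set of such $y$ is nonempty for $r\le r_0$, by Proposition \ref{p:comp} and (M1).

\begin{lemma}[Growth of the gap]\label{l:growth}
There is $\eps_0>0$ such that, if both centers are $\eps_0$-conical at a scale $r\ge|x-\tilde x|$, then
$$m(r)\ge\eps_0(\lambda-\tilde\lambda)r\qquad\text{and}\qquad m(r/L)\ge2m(r).$$
\end{lemma}

\begin{proof}
Take counterexamples with $\eps_0=1/j$, and apply Lemma \ref{l:pair}. We work in the rescaled variables, and still write $\Om_j\subset\tilde\Om_j$ for the rescaled sets. Let
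$$a_j:=\tilde u_j-u_j,\quad b_j:=\tilde v_j-v_j,\quad\sigma_j:=1-\tilde\lambda_j/\lambda_j>0,\quad Q_j:=Q(x_j+r_j\,\cdot)/Q(x_j).$$
Fix $\zeta\in C_c^\infty(\R^d\setminus\Sing U)$, and extend $H$ continuously to a neighborhood of $\supp\zeta$. Near $\supp\zeta$, by Proposition \ref{p:comp}\,(iv), both free boundaries and the four states are bounded in $C^{2,\beta}$, and so they converge in $C^2$. Also, $Q_j\to1$ in $C^1$. The errors $o(1)$ below are uniform on $\supp\zeta$.

\smallskip\noindent{\bf Step 1. The boundary inequality.}
Let $y\in\partial\Om_j$, let $\tilde y$ be the nearest point of $\partial\tilde\Om_j$, and let $h:=|y-\tilde y|$. Expanding along the normal to $\partial\tilde\Om_j$ at $\tilde y$, we get
$$a_j(y)=\tilde u_j(y)=(1+o(1))h,\qquad|\nabla\tilde u_j||\nabla\tilde v_j|(y)=(1-\sigma_j)Q_j(y)-(2H+o(1))h.$$
Let $n$ be the inner normal to $\partial\Om_j$. Then $\partial_nu_j\,\partial_nv_j=Q_j$ and $\partial_n\tilde u_j\,\partial_n\tilde v_j\le|\nabla\tilde u_j||\nabla\tilde v_j|$. Subtracting,
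$$\partial_nv_j\,\partial_na_j+\partial_n\tilde u_j\,\partial_nb_j\le-\sigma_jQ_j-(2H+o(1))a_j\quad\text{on }\partial\Om_j.$$
If $h=0$, then $a_j(y)=b_j(y)=0$ and the left-hand side is nonnegative, which is impossible. By the strong maximum principle and the connectedness of $\Om_U$, it follows that $a_j,b_j>0$ on $\overline\Om_j\cap\supp\zeta$ for large $j$. We divide by $a_j$, and use that $b_j/a_j=\tilde v_j/\tilde u_j$ on $\partial\Om_j$:
\begin{equation}\label{e:bdry}
p_j\,\partial_n\log a_j+q_j\,\partial_n\log b_j+2H+\frac{\sigma_jQ_j}{a_j}\le o(1),
\end{equation}
where $p_j:=\partial_nv_j$ and $q_j:=(\tilde v_j/\tilde u_j)\,\partial_n\tilde u_j$. The functions $\tilde u_j,\tilde v_j$ vanish on the same boundary, with gradients of length close to $1$, so their ratio is bounded in $C^{1,\beta}$. Hence $p_j,q_j\to1$ in $C^1$ along $\partial\Om_j$. We extend them so that they tend to $1$ in $C^1$ near $\supp\zeta$.

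\smallskip\noindent{\bf Step 2. The logarithmic estimate.}
Multiply \eqref{e:bdry} by $\zeta^2$ and integrate over $\partial\Om_j$. Since $\Delta\log a_j=-|\nabla\log a_j|^2$, and likewise for $b_j$, the divergence theorem gives
\begin{equation}\label{e:logj}
\begin{aligned}
&\int_{\Om_j}\big(\zeta^2p_j|\nabla\log a_j|^2-\nabla(\zeta^2p_j)\cdot\nabla\log a_j\big)\\
&\quad+\int_{\Om_j}\big(\zeta^2q_j|\nabla\log b_j|^2-\nabla(\zeta^2q_j)\cdot\nabla\log b_j\big)+\int_{\partial\Om_j}\zeta^2\Big(2H+\frac{\sigma_jQ_j}{a_j}\Big)\le o(1).
\end{aligned}
\end{equation}
By Young's inequality, $\zeta\nabla\log a_j$ and $\zeta\nabla\log b_j$ are bounded in $L^2(\Om_j)$, and $\int_{\partial\Om_j}\zeta^2\sigma_j/a_j$ is bounded.

\smallskip\noindent{\bf Step 3. Conclusion.}
Take $\zeta=1$ on a small ball centered on $\Gamma_U$. By Chebyshev's inequality, $a_j\ge c\sigma_j$ on at least half of the part of $\partial\Om_j$ in this ball, with $c$ independent of $j$. The same holds for $b_j$, since $b_j/a_j\to1$ there. These pieces of boundary are uniformly $C^2$, so their Poisson kernels, with a fixed nearby pole, are bounded from below. By Harnack's inequality, $a_j,b_j\ge c\sigma_j$ on $Z_1$. For large $j$, the rescaled sets that define $m(r_j)$ and $m(r_j/L)$ lie in $Z_1$ and $Z_{1/L}$. Hence $m(r_j)\ge c(\lambda_j-\tilde\lambda_j)r_j$, and the first inequality of the lemma holds for large $j$.

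Fix $P\in\Om_U$. Along a subsequence, $a_j/a_j(P)$ and $b_j/b_j(P)$ converge locally smoothly in $\Om_U$ to positive harmonic functions $a$ and $b$. By Step 2, $\zeta\ind_{\Om_j}\nabla\log a_j\rightharpoonup\zeta\ind_{\Om_U}\nabla\log a$ weakly in $L^2$, and likewise for $b_j$. We pass to the limit in \eqref{e:logj} by lower semicontinuity. By the convexity of $|\cdot|^2$, the function $\ell=\frac12\log(ab)$ satisfies \eqref{e:log}. Lemma \ref{l:lin} now gives $\liminf m(r_j/L)/m(r_j)\ge\exp(1)>2$. So both inequalities hold for large $j$, a contradiction.
\end{proof}

\begin{prop}\label{p:sep}
Let $\gamma:=\log2/\log L\in(0,1)$. If the centers $(\lambda,\Om,x)$ and $(\tilde\lambda,\tilde\Om,\tilde x)$ are $\eps_0$-conical at the scale $R$, then
$$|\lambda-\tilde\lambda|\le C\big(|x-\tilde x|/R\big)^{1+\gamma}.$$
\end{prop}

\begin{proof}
We may assume that $\tilde\lambda<\lambda$ and $|x-\tilde x|\le R$. Let $i\ge0$ be an integer with $r:=L^{-i}R\ge|x-\tilde x|$. Since $\tilde u$ and $\tilde v$ vanish at $\tilde x$, we have $m(r)\le Cr$ by \eqref{e:lip}. On the other hand, Lemma \ref{l:growth} gives $m(r)\ge2^i\eps_0(\lambda-\tilde\lambda)R$. Hence $\lambda-\tilde\lambda\le CL^{-i(1+\gamma)}$. We conclude by taking $i$ as large as possible, or by letting $i\to\infty$ if $x=\tilde x$.
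\end{proof}

\section{Generic regularity and proof of Theorem \ref{t:gen}}\label{s:gen}

By Proposition \ref{p:order}, we may discard the countably many $\lambda$ for which the optimal set is not unique. It is enough to work with fixed $K$ and $I$. For $\eps\le\eps_0$ and $R>0$, let $X_{\eps,R}$ be the set of points $x$ such that $(\lambda,\Om_\lambda,x)$ is $\eps$-conical at the scale $R$, for one of the remaining $\lambda\in I$. By Proposition \ref{p:sep}, this value $\lambda=:T(x)$ is unique, and
\begin{equation}\label{e:T}
|T(x)-T(y)|\le C_R|x-y|^{1+\gamma}\quad\text{for }x,y\in X_{\eps,R}.
\end{equation}
For fixed $\eps$, every pair $(x,\lambda)$ with $x\in K\cap\Sing(\partial\Om_\lambda)$ lies on the graph of $T$ over $X_{\eps,1/i}$ for some integer $i$. So it suffices to study each of these sets.

\smallskip\noindent{\bf Step 1. The size of $X_{\eps,R}$.}
We claim that for every $\tau\in(0,1/2)$ there is $\eps$ with the following property. For all $x\in X_{\eps,R}$ and $r\le R$, the set $X_{\eps,R}\cap B_r(x)$ lies within distance $\tau r$ of $x+V$, for some subspace $V$ with $\dim V\le k$.

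Suppose that this fails at $x_j,r_j$, with $\eps_j\to0$. Along a subsequence, the rescalings converge to a singular cone $U$. By (M1), the space $V:=\{e:\partial_eU\equiv0\}$ has dimension at most $k$. So there are points $\tilde x_j\in X_{\eps_j,R_j}\cap B_{r_j}(x_j)$ at distance at least $\tau r_j$ from $x_j+V$. The two corresponding optimal sets are nested or equal. Lemma \ref{l:pair}, with the roles of the centers exchanged if needed, shows that a subsequence of $(\tilde x_j-x_j)/r_j$ converges to a point of $V$. This contradiction proves the claim.

If $k=0$, the claim shows that $X_{\eps,R}$ is finite, which proves (i). Let $k\ge1$ and $s>k$. By the claim, $X_{\eps,R}\cap B_r(x)$ is covered by $C_d\tau^{-k}$ balls of radius $\tau r$ centered in $X_{\eps,R}$. Choose $\tau$ with $C_d\tau^{s-k}<1$ and iterate. We obtain coverings of $X_{\eps,R}$ by balls $B_i$ of radii $\rho_i$, with $\sum\rho_i^s$ arbitrarily small.

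\smallskip\noindent{\bf Step 2. The level sets of $T$.}
By \eqref{e:T}, the set $T(X_{\eps,R}\cap B_i)$ is contained in an interval $I_i$ of length $C_R\rho_i^{1+\gamma}$. Hence $\HH^{s/(1+\gamma)}(T(X_{\eps,R}))=0$. If $k=1$, letting $s\downarrow1$ gives (ii). If $k\ge2$, the Hausdorff content of the level sets satisfies
$$\HH_\infty^{s-1-\gamma}\big(T^{-1}(\lambda)\big)\le C\sum_i\rho_i^{s-1-\gamma}\ind_{I_i}(\lambda).$$
The integral in $\lambda$ of the right-hand side is at most $C_R\sum\rho_i^s$, which is arbitrarily small. Thus $\HH^{s-1-\gamma}(T^{-1}(\lambda))=0$ for almost every $\lambda$. Letting $s\downarrow k$ along a sequence gives (iii). The last assertion of the theorem follows from (i), (ii), Theorem \ref{t:all}\,(i), and the smoothness of the regular part proved in \cite{B}. \qed

\appendix
\section{An optimal set with singular points}\label{s:ex}

We prove the last assertion of Theorem \ref{t:all}. It also shows that exceptional values of $\lambda$ do occur in Theorem \ref{t:gen}.

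Take a singular cone in $\R^{d^*}$, and extend it to a function $U$ on $\R^d$ that does not depend on the last $k$ variables. The original cone is smooth away from its vertex and $x\cdot\nabla U=U$, so $|\nabla U|\ge c$ in $\Om_U$. Let $\kappa\ge0$ be a smooth, convex, superlinear function on $[0,\infty)$ that vanishes on $[0,2]$. Set
$$w:=\big(U-\kappa(|x|)\big)_+,\qquad\Om:=\{w>0\},\qquad D:=\Om\cup B_{1/2},\qquad f=g:=\Delta\big(\kappa(|x|)\big)\ge0.$$
Then $D$ is bounded, $u_\Om=w$, and $\Sing(\partial\Om)=(\{0\}\times\R^k)\cap B_{1/2}$. Let $Q$ be smooth, with $\eps\le Q\le1$, $Q=1$ in $B_{1/2}$, and $Q=\eps$ outside $B_1$. We show that $\Om$ is optimal for $\lambda=1$ if $\eps$ is small. By Lemma \ref{l:sub}, it is enough to compare $\Om$ with its supersets and its subsets. We will use that $\int f(u_A-u_{A'})=\int|\nabla(u_A-u_{A'})|^2$ whenever $A'\subset A$.

\smallskip\noindent{\bf Supersets.}
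Let $\Om\subset A\subset D$ and $\zeta:=u_A-w$. Since $w=U-\kappa$ in $D$, we have $\int\nabla U\cdot\nabla\zeta=\int\nabla w\cdot\nabla\zeta-\int f\zeta=-\int|\nabla\zeta|^2$. Comparing $U$ with $U+\zeta$ gives $\int f\zeta\le|A\setminus\Om|=\int_{A\setminus\Om}Q$, as required.

\smallskip\noindent{\bf Subsets.}
We need two estimates. First, in $\Om$ we have $|\nabla w|\ge c-\kappa'$ and, by convexity, $x\cdot\nabla w\le w-2\kappa'$. Hence $|\nabla w|+w\ge c$. Picone's inequality for $\sqrt w$, with $w$ superharmonic, and the Poincar\'e inequality then give
\begin{equation}\label{e:hardy}
\int_\Om\frac{\zeta^2}{w^2}\le C\int_\Om\Big(\frac{|\nabla w|^2}{w^2}+1\Big)\zeta^2\le C\int_\Om|\nabla\zeta|^2\quad\text{for }\zeta\in H^1_0(\Om).
\end{equation}
Second, the function $h:=w-u_{\Om\setminus\overline B_1}$ is harmonic in $\Om\setminus\overline B_1$, where it is bounded by the Kelvin transform $|x|^{-d}U$. So $h\le w/2$ on $\partial B_2$, and by the maximum principle
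\begin{equation}\label{e:half}
u_{\Om\setminus\overline B_1}\ge w/2\quad\text{outside }B_2.
\end{equation}

Let now $A\subset\Om$ be open, and set $E:=\Om\setminus A$, $A_s:=A\cup(\Om\setminus\overline B_s)$ and $P:=\int f(w-u_A)$. For $s=1,2$, comparing $U$ with $U-(w-u_{A_s})$ gives $\int f(w-u_{A_s})\ge|E\cap B_s|$. In particular, $P\ge|E\cap B_2|$. By \eqref{e:half}, the function $\zeta:=u_{A_1}-u_A$ is at least $w/2$ a.e.\ on $E\setminus B_2$. So \eqref{e:hardy} gives $\int f\zeta\ge c|E\setminus B_2|$, and therefore $P\ge|E\cap B_1|+c|E\setminus B_2|$. Averaging the two bounds, we get
$$P\ge|E\cap B_1|+\tfrac12\min\{1,c\}\,|E\setminus B_1|\ge\int_EQ,$$
provided that $\eps\le\frac12\min\{1,c\}$. Thus $\Om$ is optimal. \qed

\end{document}
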